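\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{assumption}[1]{\par\medskip\noindent\textbf{Assumption (#1).}}{\par\medskip}
\numberwithin{equation}{section}

\title{Archimedean spiral waves for reaction-diffusion systems\\ on fine planar lattices}
\author{Claude}
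\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that non-degenerate Archimedean spiral waves of planar reaction-diffusion systems persist as exactly time-periodic solutions on all sufficiently fine lattices. The kinetics need no special structure, and the couplings may have infinite range and either sign. The frequency is accurate to second order in the grid spacing, and the far field is an anisotropic family of lattice wave trains. Neither rotational symmetry nor a spectral gap is available. We construct a right inverse for a damped linearisation in algebraically weighted spaces, and then remove the damping by a compactness argument of the type introduced by Bates, Chen and Chmaj.
\end{abstract}

\section{Introduction}

A planar reaction-diffusion system is a partial differential equation (PDE) of the form
\begin{equation}\label{pde}
u_t=D\Delta u+f(u),\qquad x\in\R^2,\quad u\in\R^N,
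\end{equation}
with a diagonal matrix $D\ge0$. The FitzHugh-Nagumo and Barkley models are standard examples. One of the best known patterns in such systems is the Archimedean spiral wave, which is seen in the Belousov-Zhabotinsky reaction and during cardiac arrhythmias. In polar coordinates it is a rigidly rotating solution that resembles a periodic wave train $U_*$ far from its core:
\begin{equation}\label{spiral}
u(x,t)=u_*(r,\vp-\omega_*t)\approx U_*(k_*r+b\log r+\vp-\omega_*t),\qquad r\gg1.
\end{equation}

Spirals were constructed for $\lambda$-$\omega$ systems by Kopell and Howard \cite{KH} and near Hopf bifurcations by Scheel \cite{Sch}; see \cite{Jar} for non-local coupling. Sandstede and Scheel \cite{SS} developed a theory for general kinetics. They showed in particular that spirals satisfying a transversality condition survive changes of the parameters in \eqref{pde}. These results use rotational symmetry, which makes the spiral an equilibrium in a rotating frame.

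Cardiac tissue consists of cells, and simulations of \eqref{pde} are carried out on grids. In both cases one is led to a lattice differential equation (LDE) such as
\begin{equation}\label{five}
\dot u_{i,j}=h^{-2}D\big[u_{i+1,j}+u_{i-1,j}+u_{i,j+1}+u_{i,j-1}-4u_{i,j}\big]+f(u_{i,j}),\qquad (i,j)\in\Z^2.
\end{equation}
The basic question is whether a spiral wave of \eqref{pde} gives rise to a spiral wave of \eqref{five} when $h$ is small. The analogous question in one dimension was answered by Bates, Chen and Chmaj \cite{BCC} for bistable fronts and by Schouten-Straatman and Hupkes \cite{SH} for FitzHugh-Nagumo pulses.

For spirals the available results concern other situations. Paullet and Ermentrout \cite{PE} found rotating waves in finite arrays of phase oscillators. Bramburger \cite{B1,B2} obtained rotating waves on $\Z^2$ for $\lambda$-$\omega$ kinetics and weak coupling, which corresponds to large $h$. His construction uses the gauge symmetry of these kinetics, and the waves have the frequency of the homogeneous oscillation. Charette and LeBlanc \cite{CL} studied small perturbations of \eqref{pde} with the symmetry of a lattice, assuming that the rotating wave is normally hyperbolic. This fails for \eqref{spiral}, whose essential spectrum touches the imaginary axis at every point of $i\omega_*\Z$ \cite{SS}. We know of no published persistence theorem for Archimedean spirals on a lattice.

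We prove such a theorem here. It covers general kinetics, every planar Bravais lattice, and couplings of infinite range and either sign. The spectral assumptions concern only the PDE. They are the transversality condition of \cite{SS}, stability of the emitted wave train, and a non-resonance condition that every spectrally stable spiral satisfies. The proof has four steps.

\subsection*{The far field.}
The dispersion relation of a lattice is not isotropic. A fixed frequency therefore selects a wave vector that depends on the direction, and the phases of the two spirals generally separate like $h^2r$. In that case the lattice spiral is not uniformly close to $u_*$, however small $h$ is. We absorb this effect by solving the eikonal equation of the lattice exactly. As in the far-field/core decompositions of \cite{LS}, the unknown frequency enters through this explicit far field.

\subsection*{The damped problem.}
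The remaining error is of size $h^2/r$. To correct it, we first add a large damping term to the linearisation on a large disc. All modes except the slow modulations of the phase can then be inverted by freezing coefficients. For the slow modulations we use the expansion that underlies modulation theory \cite{HK,DSSS}. It yields a heat equation on a circle in which $-1/r$ acts as time. A forcing of size $r^{-1}$ produces a phase gradient of size $r^{-1/2}$, which is exactly what the quadratic terms require.

\subsection*{Removal of the damping.}
The damping is a compact perturbation, so removing it is a Fredholm problem of index zero. To show that this problem is uniformly invertible we use the limiting argument of \cite{BCC}, which was extended to a two-component system in \cite{SH}. A sequence of approximate kernel elements with $h\downarrow0$ converges locally to a polynomially bounded solution of the linearised PDE, and the spectral assumptions force this solution to vanish.

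\subsection*{Construction of spirals.}
We work with solutions that have a discrete rotational symmetry, which excludes the translation modes and fixes the position of the core. We do not control how the right inverse depends on the frequency. A set-valued fixed point theorem makes this unnecessary.

\section{Main results}\label{main}

Let $\Lambda\subset\R^2$ be a lattice, let $x_0\in\R^2$ and write $\G_h=h(x_0+\Lambda)$. We study the LDE
\begin{equation}\label{lde}
\dot u(x,t)=D\Delta_hu(x,t)+f\big(u(x,t)\big),\qquad x\in\G_h,
\end{equation}
where
\[
\Delta_hu(x)=\frac1{h^2}\sum_{y\in\Lambda}\alpha_y\big[u(x+hy)-u(x)\big].
\]
We write $x=re_r$ with $e_r=(\cos\vp,\sin\vp)$, together with $e_\vp=(-\sin\vp,\cos\vp)$, $\jb x=1+|x|$ and $S^1=\R/2\pi\Z$.

\begin{assumption}{H$\alpha$}
The real coefficients $\alpha_y=\alpha_{-y}$ satisfy $\sum|\alpha_y||y|^n<\infty$ for all $n\ge0$ and $\frac12\sum\alpha_yyy^T=I$. The function
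\[
a(\xi)=\sum_{y\in\Lambda}\alpha_y\big(1-\cos(\xi\cdot y)\big)
\]
is positive outside $\Lambda^*=\{\xi:\xi\cdot\Lambda\subset2\pi\Z\}$. For some integer $q\ge2$, the rotation $Q$ through $2\pi/q$ satisfies $Q\Lambda=\Lambda$, $Qx_0-x_0\in\Lambda$ and $\alpha_{Qy}=\alpha_y$.
\end{assumption}

The last condition does not restrict the lattice or the coupling, since $q=2$ works for every $x_0\in\frac12\Lambda$. For \eqref{five} one can take $q=4$, with the origin at a site or at the centre of a square.

\begin{assumption}{Hf}
The function $f$ is smooth and $D=\mathrm{diag}(d_1,\dots,d_N)\ge0$. If $d_i=0$, then there is $J_i>0$ such that $f_i(u)+J_iu_i$ depends only on the components $u_j$ with $d_j>0$.
\end{assumption}

The second condition is empty if $D>0$. It also admits the non-diffusing recovery variables of the FitzHugh-Nagumo and Barkley models.

\begin{assumption}{HS1}
The PDE \eqref{pde} has a solution $u_*(r,\vp-\omega_*t)$ with $\omega_*\neq0$, where $u_*$ and all its derivatives are bounded on $\R^2$. There are $k_*\ne0$, $b\in\R$ and a smooth non-constant $2\pi$-periodic solution $U_*$ of $\omega_*U'+k_*^2DU''+f(U)=0$ such that
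\[
\sup_\vp\big|u_*(r,\vp)-U_*(k_*r+b\log r+\vp)\big|=O(r^{-1}),\qquad r\to\infty.
\]
\end{assumption}

Perturbations $e^{\lambda t+i\eta\cdot x}v(k_*x_1-\omega_*t)$ of the wave train are governed by the operators
\[
\cL_\infty(\eta)=\omega_*\partial_\vt+D\big[(i\eta_1+k_*\partial_\vt)^2-\eta_2^2\big]+f_u(U_*),\qquad \eta\in\R^2,
\]
on $L^2(S^1;\C^N)$.

\begin{assumption}{HW}
The operator $\cL_\infty(\eta)-\sigma$ is injective for all non-zero $(\eta,\sigma)\in\R^2\times[0,\infty)$. Zero is an algebraically simple eigenvalue of $\cL_\infty(0)$, and its continuation
\[
\lambda(\eta)=-ic_g\eta_1-d_\parallel\eta_1^2-d_\perp\eta_2^2+O(|\eta|^3)
\]
has $c_g>0$ and $d_\perp>0$.
\end{assumption}

This holds if the wave train is diffusively spectrally stable in the plane and its group velocity points away from the core. Our last assumption concerns the linearisation
\[
\cL_*=D\Delta+\omega_*\partial_\vp+f_u(u_*).
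\]
Call $v\in C^\infty(\R^2;\C^N)$ \emph{tempered} if $v$ and each of its derivatives is polynomially bounded.

\begin{assumption}{HS2}
(i) If $v$ is tempered and $\cL_*v=\beta\,\partial_\vp u_*$ with $\beta\in\C$, then $\beta=0$ and $v\in\C\,\partial_\vp u_*$. (ii) If $v$ is tempered and $\cL_*v=im\omega_*v$ with $m\in q\Z\setminus\{0\}$, then $v=0$.
\end{assumption}

The spectral theory in \cite{SS} is set in spaces that allow weak exponential growth, and these contain all tempered functions. Part (i) holds if zero is an algebraically simple eigenvalue in such a space, which is the transversality condition of \cite{SS}. For $D>0$, transverse spirals have the expansion in (HS1) \cite[\S3]{SS}. Part (ii) holds if the only imaginary eigenvalues are the symmetry eigenvalues $0$ and $\pm i\omega_*$. We do not verify these PDE assumptions for particular kinetics. For the Barkley model the relevant spectra have been studied numerically \cite{WB,DGS}.

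To describe the far field, write $a_h(\xi)=h^{-2}a(h\xi)$ and $a_0(\xi)=|\xi|^2$. This is a smooth function of $(h,\xi)\in\R\times\R^2$ that is even in $h$. A wave train $U(k\cdot x-\Omega t)$ solves \eqref{lde} if
\begin{equation}\label{wt}
\Omega U'-Da_h(-ik\partial_\vt)U+f(U)=0.
\end{equation}

\begin{proposition}[see \S\ref{approx}]\label{trains}
Assume (H$\alpha$), (Hf), (HS1) and (HW). For $(h,k)$ near the circle $\{0\}\times\{|k|=|k_*|\}$, equation \eqref{wt} has $2\pi$-periodic solutions $(U_h(\cdot\,;k),\Omega_h(k))$ that equal $(U_*,\omega_*)$ on this circle. For $(h,\omega)$ near $(0,\omega_*)$ and every $\vp$, there is a unique $k=k_{h,\omega}(\vp)$ near $k_*e_r$ for which $\Omega_h(k)=\omega$ and $\nabla\Omega_h(k)$ is a positive multiple of $e_r$. These functions are smooth in all their arguments and even in $h$.
\end{proposition}

\begin{theorem}[see \S\ref{singular}]\label{thm}
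Assume (H$\alpha$), (Hf), (HS1), (HW) and (HS2). There are $h_*,C>0$ such that for each $0<h<h_*$ the LDE \eqref{lde} has a solution $u_h$ of period $2\pi/|\omega_h|$ with the following properties.
\begin{enumerate}
\item We have $|\omega_h-\omega_*|\le Ch^2$ and $u_h\big(Qx,t+\frac{2\pi}{q\omega_h}\big)=u_h(x,t)$.
\item There is a Lipschitz function $\Theta_h:\R^2\to\R$ with $|\Theta_h(0)|+\nrm{\nabla\Theta_h}_\infty\le Ch^2$ such that
\[
\sup_{x\in\G_h,\ t\in\R}\big|u_h(x,t)-u_*\big(r,\vp+\Theta_h(x)-\omega_ht\big)\big|\le Ch^2.
\]
\item Write $k_h=k_{h,\omega_h}(\vp)$. There is a Lipschitz function $\psi_h$ with $|\psi_h|\le Ch^2\log(2+r)$ and $|\nabla\psi_h|\le Ch^2\jb x^{-1/2}$ such that for $r\ge2$ and all $t$ we have
\[
\big|u_h(x,t)-U_h\big(k_h\cdot x+b\log r+\vp+\psi_h(x)-\omega_ht\,;\,k_h\big)\big|\le C\big(r^{-1}+h^2r^{-1/2}\big).
\]
\end{enumerate}
\end{theorem}

We make no claim about uniqueness or stability of $u_h$. Its shape at large distances is determined by $k_h\cdot e_r$, which can be computed. Let $U_{\rm ad}\in\ker\cL_\infty(0)^*$ satisfy $(U_{\rm ad},U_*')_{L^2}=1$ and put $\gamma=(U_{\rm ad},DU_*'''')_{L^2}$.

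\begin{corollary}[see \S\ref{singular}]\label{shape}
In the setting of Theorem \ref{thm} we have
\[
k_h\cdot e_r=k_*+\frac{\omega_h-\omega_*}{c_g}+h^2\,\frac{\gamma k_*^4}{24c_g}\sum_{y\in\Lambda}\alpha_y(y\cdot e_r)^4+O(h^4).
\]
\end{corollary}

For \eqref{five} the sum equals $\frac12(3+\cos4\vp)$. If $\gamma\neq0$, the arms of the spiral are therefore deformed by an amount proportional to $h^2r\cos4\vp$.

All five assumptions are in force from now on.

\section{The approximate spiral}\label{approx}

Let $H=H^1(S^1;\R^N)$, complexified when necessary. We use $\nrm\cdot$ for its norm and for the associated operator norm. Functions of $(x,\vt)$ are viewed as $H$-valued functions of $x$, a prime denotes $\partial_\vt$, and $T_sv=v(\cdot+s)$. The pair $(h,\omega)$ is always close to $(0,\omega_*)$, and constants do not depend on it.

Substituting $u(x,t)=W(x,\Phi(x)-\omega t)$ into \eqref{lde} gives $\cE=0$, where
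\begin{equation}\label{res}
\cE(x)=\omega W'(x)+\frac{D}{h^2}\sum_{y\in\Lambda}\alpha_y\big[T_{\Phi(x+hy)-\Phi(x)}W(x+hy)-W(x)\big]+f\big(W(x)\big).
\end{equation}
For a point $x$ with polar angle $\vp$ (taken to be zero at the origin) we write
\[
k_x=k_{h,\omega}(\vp),\qquad V_x=T_\vp U_h(\cdot\,;k_x).
\]
Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Our approximate spiral is
\begin{equation}\label{ansatz}
\Phi(x)=\chi(r)\big(k_x\cdot x+b\log r\big),\qquad W(x)=\chi(r)V_x+\widetilde W(x).
\end{equation}
Here $\widetilde W$ does not depend on $(h,\omega)$. With $\Phi_*=\chi(r)(k_*r+b\log r)$, it is given by
\[
\widetilde W(x,\vt)=u_*\big(r,\vp+\vt-\Phi_*(x)\big)-\chi(r)U_*(\vt+\vp),
\]
so that \eqref{ansatz} reproduces the PDE spiral at $(h,\omega)=(0,\omega_*)$. The purpose of this section is to prove Proposition \ref{trains} and the following estimate.

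\begin{proposition}\label{residual}
Let $\cE$ be the residual \eqref{res} of \eqref{ansatz} and put $\cZ=\partial_\omega\cE|_{(0,\omega_*)}$. For all $x\in\R^2$ we have
\[
\nrm{\cZ(x)}_{H^2}\le\frac{C}{\jb x},\qquad \nrm{\cE(x)-(\omega-\omega_*)\cZ(x)}_{H^2}\le C\,\frac{h^2+|\omega-\omega_*|^2}{\jb x}.
\]
\end{proposition}

\subsection{Preliminaries}

Put $J_i=1$ if $d_i>0$, and write $J=\mathrm{diag}(J_i)$ and $\tilde f(u)=Ju+f(u)$. Let $\Pi$ be the projection onto the components with $d_i>0$. Then (Hf) gives
\begin{equation}\label{block}
(I-\Pi)\tilde f_u(I-\Pi)=0.
\end{equation}
Write $\Gamma=h\Lambda$, let $|\Gamma|$ be the area of its fundamental cell, and let $\mathbb B$ be the Voronoi cell of $h^{-1}\Lambda^*$ around zero. The \emph{kernel} of an $h^{-1}\Lambda^*$-periodic symbol $\hat m$ is
\[
m(z)=\frac{|\Gamma|}{4\pi^2}\int_{\mathbb B}e^{i\eta\cdot z}\hat m(\eta)\,d\eta,\qquad z\in\Gamma.
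\]
By (H$\alpha$), there is $c_0>0$ such that
\begin{equation}\label{symbol}
a_h(\xi)\ge c_0\,\mathrm{dist}(\xi,h^{-1}\Lambda^*)^2,\qquad |\nabla a_h|^2\le Ca_h,\qquad |\nabla^ja_h|\le C_jh^{j-2}\quad(j\ge2).
\end{equation}

A \emph{majorant} is a family of functions $\mu=\mu_h:\Gamma\to[0,\infty)$ for which each sum $\sum_z\jb z^n\mu(z)$ is bounded uniformly in $h$. Sums, convolutions and products with $\jb z^n$ preserve this class. Like $C$, the symbol $\mu$ may change from line to line. We often use $\jb x\le\jb{x-y}\jb y$.

Let $p_t$ be the kernel of $e^{-tDa_h}$, so that $e^{tD\Delta_h}u(x)=\sum_zp_t(z)u(x+z)$. For $\sigma\ge0$ define
\[
G^\sigma(z)=\int_0^\infty e^{-(J+\sigma)t}p_t(z)\,T_{\omega t}\,dt.
\]
This is a Fourier multiplier on $S^1$, so it has the same norm on every Sobolev space $H^s$.

\begin{lemma}\label{kernel}
There is a majorant $\mu$ such that for all $\sigma,\tilde\sigma\ge0$ the following hold.
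\begin{enumerate}
\item $\nrm{G^\sigma(z)}\le\mu(z)$ and $\sum_z\jb z\nrm{G^\sigma(z)}\le C/(1+\sigma)$.
\item $|z|\,\nrm{\partial_\vt G^\sigma(z)}\le(1+\sigma)\mu(z)$.
\item $\nrm{G^\sigma(z)-G^{\tilde\sigma}(z)}\le|\sigma-\tilde\sigma|\mu(z)$ and $\nrm{\partial_\vt(G^\sigma(z)-G^0(z))}\le\sigma\mu(z)$.
\item $\nrm{\Pi(G^0(z+he)-G^0(z))}\le h\mu(z)$ for $e$ in a fixed basis of $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
All matrices are diagonal, so we treat one component at a time. Suppose that $d_i>0$ and put $l=(t+h^2)^{1/2}$. By \eqref{symbol} we have $|\nabla^je^{-td_ia_h(\xi)}|\le C_jl^je^{-c_1l^2|\xi|^2}$ on $\mathbb B$ for some $c_1>0$. We also have $|\nabla^ja_h|\le C_jl^{j-2}\jb{l\xi}^2$ and $|\nabla^j(e^{ih\xi\cdot e}-1)|\le C_jhl^{j-1}\jb{l\xi}$. Integration by parts on the torus gives
\[
|p_t(z)|+l^2|\partial_tp_t(z)|+\frac lh|p_t(z+he)-p_t(z)|\le C_n\frac{h^2}{l^2}\jb{z/l}^{-n}
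\]
for every $n$. Since $l\ge h$, multiplying the right-hand side by $|z|^j$ and summing over $\Gamma$ gives at most $Cl^j$ if $n\ge j+3$. Integration against $e^{-(J_i+\sigma)t}$ now yields (1), (4) and the first half of (3).

For the other two bounds, use $\omega\partial_\vt T_{\omega t}=\partial_tT_{\omega t}$ and integrate by parts in $t$. There are no boundary terms, because $|z|p_t(z)$ and $(1-e^{-\sigma t})p_t(z)$ vanish at $t=0$. The factor $l^{-2}$ in $\partial_tp_t$ is reduced to $l^{-1}\le t^{-1/2}$ by $|z|$ in (2), and to $\sigma$ by $1-e^{-\sigma t}\le\sigma t$ in (3). If $d_i=0$, then $p_t(z)=\mathbf 1_{z=0}$ and the same computations give (1)--(3).
\end{proof}

\begin{lemma}\label{regularity}
Let $A$ be a smooth matrix function on $\R^2\times S^1$, bounded with all its derivatives, with $(I-\Pi)(A+J)(I-\Pi)=0$. Let $v$ be a continuous distributional solution of $\omega_*\partial_\tau v=D\Delta v+Av+F$. If $v$, $F$ and all derivatives of $F$ are $O(\jb x^n)$ for some $n\in\R$, then $v$ is smooth and all its derivatives are $O(\jb x^n)$.
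\end{lemma}
\begin{proof}
The part $(I-\Pi)v$ is obtained by applying $(\omega_*\partial_\tau+J)^{-1}$ to $(I-\Pi)(A\Pi v+F)$. It therefore inherits every local H\"older bound on $\Pi v$. Interior parabolic $L^p$ estimates on unit cylinders give a first such bound on $\Pi v$, and interior Schauder estimates give the higher ones inductively.
\end{proof}

\subsection{Wave trains}

Given $(h,k,\Omega)$, let $\hat R^\sigma(\eta)$ be the multiplier that acts on $e^{in\vt}$ as
\begin{equation}\label{Rhat}
\big(J+\sigma-i\Omega n+Da_h(\eta+nk)\big)^{-1}.
\end{equation}
This is $O(\jb n^{-1})$ uniformly. Hence $\hat R^\sigma(\eta)$ gains one derivative, is compact on each $H^s$, and is norm continuous in all parameters, including at $h=0$. It is smooth in the parameters if each differentiation is allowed to lose finitely many derivatives. Equation \eqref{wt} reads $U=\hat R^0(0)\tilde f(U)$. For a solution $U$ we write
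\[
\hat L^\sigma(\eta)=I-\hat R^\sigma(\eta)\tilde f_u(U),\qquad \zeta=\hat R^0(0)U'.
\]
At $(h,k,U,\Omega)=(0,(k_*,0),U_*,\omega_*)$ we have
\begin{equation}\label{factor}
\hat L^\sigma(\eta)=\hat R^\sigma(\eta)\big(\sigma-\cL_\infty(\eta)\big).
\end{equation}

\begin{lemma}\label{correctors}
The family $(U,\Omega)=(U_h(\cdot\,;k),\Omega_h(k))$ of Proposition \ref{trains} exists and is invariant under $k\mapsto Qk$. It has the following properties.
\begin{enumerate}
\item There are uniformly bounded linear maps $L^\#:H\to H$ and $\ell:H\to\R$ such that $\hat L^0(0)L^\#F=F-\ell(F)\zeta$.
\item For small $\eta$ there are $P(\eta)$ and $\nu(\eta)\in\C$, smooth in $(h,k,\eta,\vt)$, such that
\[
\hat L^0(\eta)P(\eta)=\nu(\eta)\zeta,\qquad P(0)=U',\qquad \nu(\eta)=i\nabla\Omega_h(k)\cdot\eta+\eta^T\mathfrak d\,\eta+O(|\eta|^3),
\]
where $\mathfrak d$ is a real symmetric matrix.
\item At $(h,k)=(0,k_*e_r)$ we have $\nabla\Omega_0=c_ge_r$ and $e_\vp^T\mathfrak d\,e_\vp=d_\perp$.
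\end{enumerate}
\end{lemma}
\begin{proof}
Consider the operator
\[
\mathcal B(\eta)(v,\beta)=\big(\hat L^0(\eta)v-\beta\zeta,\ (v,U_*')_{L^2}\big),
\]
which is a compact perturbation of the identity on $H\times\C$. For $h=0$, $|k|=|k_*|$ and $\eta=0$ it is injective by \eqref{factor} and (HW), hence invertible. At a solution, $\mathcal B(0)$ is the derivative with respect to $(U,\Omega)$ of the system $U-\hat R^0(0)\tilde f(U)=0$, $(U-U_*,U_*')_{L^2}=0$. The implicit function theorem gives a locally unique continuous family of solutions. By uniqueness it is even in $h$, invariant under $Q$, and radial in $k$ for $h=0$.

Since $\hat R^0$ gains a derivative, $U$ is bounded in every $H^s$, hence continuous in every $H^s$, and $\mathcal B(\eta)$ is invertible on every $H^s\times\C$ for small $\eta$. Difference quotients show that $(U,\Omega)$ is $C^1$ in each $H^s$, with
\begin{equation}\label{diff}
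\mathcal B(0)(\partial U,\partial\Omega)=\big((\partial\hat R^0(0))\tilde f(U),0\big).
\end{equation}
Here $\partial$ is a derivative in $(h,k)$, taken at fixed $\Omega$ on the right. In the same way, $\mathcal B(\eta)^{-1}F$ is $C^j$ in all $H^s$ whenever $U$, $\Omega$ and $F$ are. Induction gives smoothness.

Define
\[
\big(L^\#F,-\ell(F)\big)=\mathcal B(0)^{-1}(F,0),\qquad \big(P(\eta),\nu(\eta)\big)=\mathcal B(\eta)^{-1}\big(0,(U',U_*')_{L^2}\big).
\]
This gives (1). Since $\hat L^0(0)U'=0$, we have $P(0)=U'$, $\nu(0)=0$, $\ell\circ\hat L^0(0)=0$ and $\ell(\zeta)=1$. The identity $\nu(-\eta)=\overline{\nu(\eta)}$ shows that $\mathfrak d$ is real. Differentiating the equation for $P$ gives $\nabla\nu(0)=\ell(\nabla_\eta\hat L^0(0)U')$. By \eqref{Rhat} we have $\nabla_k\hat R^0=-i\nabla_\eta\hat R^0\partial_\vt$, so applying $\ell$ to \eqref{diff} yields $-\nabla\Omega_h=i\nabla\nu(0)$. This proves (2).

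For (3) we may take $\vp=0$, since the case $h=0$ is rotationally invariant. Let $v(\eta)$ be the eigenfunction for $\lambda(\eta)$, normalised like $P(\eta)$. By \eqref{factor} we have $\hat L^0(\eta)v=-\lambda\zeta+O(|\lambda||\eta|)$. Hence $\nu=-\lambda+O(|\lambda||\eta|)$. The linear terms give $\nabla\Omega_0=(c_g,0)$, and the restriction to $\eta_1=0$ gives $\mathfrak d_{22}=d_\perp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trains}]
It remains to solve $\Omega_h(k)=\omega$ and $e_\vp\cdot\nabla\Omega_h(k)=0$ near $k=k_*e_r$. Since $\Omega_0$ is radial, Lemma \ref{correctors}(3) shows that the Jacobian at $h=0$ in the basis $(e_r,e_\vp)$ is $\mathrm{diag}(c_g,c_g/k_*)$. The implicit function theorem applies.
\end{proof}

\subsection{Proof of Proposition \ref{residual}}

Differentiating $\Omega_h(k_{h,\omega}(\vp))=\omega$ gives $e_r\cdot\partial_\vp k_{h,\omega}=0$. Therefore $\nabla(k_x\cdot x)=k_x$, which is the eikonal property. It follows that $\nabla\Phi-k_x$ and all higher derivatives of $\Phi$ are $O(\jb x^{-1})$.

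The function $\chi(r)U_*(\Phi_*+\vp-\tau)$ solves $\omega_*\partial_\tau u=D\Delta u+f(u)$ up to an error that is $O(\jb x^{-1})$ with all derivatives. Its difference with $u_*(r,\vp-\tau)$ is $O(\jb x^{-1})$ by (HS1). Lemma \ref{regularity} applies to this difference, with $A$ an average of $f_u$. Hence $\widetilde W$ and all its derivatives are $O(\jb x^{-1})$.

The polar angles of two points $x$ and $y$ differ by at most $C\jb{x-y}/\jb y$ on $S^1$. We conclude that for all $x,y,z\in\R^2$
\begin{equation}\label{slow}
\big|\Phi(x+z)-\Phi(x)-k_y\cdot z\big|\le C|z|\,\frac{\jb z\jb{x-y}}{\jb y},\qquad \nrm{W(x)-V_y}_{H^s}\le C_s\frac{\jb{x-y}}{\jb y}.
\end{equation}
The same bounds hold after differentiation in $(h,\omega)$. Consequently the function
\[
\mathcal W(x,z)=T_{\Phi(x+z)-\Phi(x)}W(x+z)-T_{k_x\cdot z}V_x
\]
and each of its derivatives in $(z,\vt,h,\omega)$ is bounded by $C\jb z^n/\jb x$, where $C$ and $n$ depend on the derivative.

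\begin{proof}[Proof of Proposition \ref{residual}]
The function $V_x$ solves \eqref{wt} with $k=k_x$ and $\Omega=\omega$. Subtract this equation from \eqref{res}. Taylor's formula and $\sum\alpha_yy=0$ give
\[
\cE(x)=\omega\mathcal W'(x,0)+D\sum_y\alpha_y\int_0^1(1-s)\,(y\cdot\nabla_z)^2\mathcal W(x,shy)\,ds+f\big(V_x+\mathcal W(x,0)\big)-f(V_x).
\]
Thus $\cE$ is smooth in $(\vt,h,\omega)$, and it is $O(\jb x^{-1})$ together with its derivatives in these variables. It is even in $h$ and vanishes at $(0,\omega_*)$. A Taylor expansion at this point completes the proof.
\end{proof}

\section{The singular perturbation}\label{singular}

From now on $h>0$, and $(\Phi,W)$ is given by \eqref{ansatz}. For a phase $\Psi$, a function $\sigma\ge0$ and $w:\G_h\to H$ we define
\[
[\cR^\sigma_\Psi w](x)=\sum_{z\in\Gamma}G^{\sigma(x)}(z)\,T_{\Psi(x+z)-\Psi(x)}\,w(x+z).
\]
We drop the subscript if $\Psi=\Phi$ and the superscript if $\sigma=0$. We seek a solution of the form
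\begin{equation}\label{solution}
u(x,t)=(W+w)\big(x,\Phi(x)+\psi(x)-\omega t\big).
\end{equation}
A bounded continuous function $u:\R\to\ell^\infty$ solves \eqref{lde} if and only if
\[
u(t)=\int_0^\infty e^{s(D\Delta_h-J)}\tilde f\big(u(t-s)\big)\,ds.
\]
For \eqref{solution} this becomes
\[
\mathcal F(\psi,w):=W+w-\cR_{\Phi+\psi}\tilde f(W+w)=0.
\]
Note that $\mathcal F(0,0)=-\cR\cE$. Write $B=\tilde f_u(W)$, $L^\sigma=I-\cR^\sigma B$ and $L=L^0$. Differentiating in $\vt$ gives
\begin{equation}\label{LW}
LW'=-\cR\cE'.
\end{equation}
The linear part of $\mathcal F$ is
\[
\cA(\psi,w)=L(w+\psi W')-\psi LW',
\]
and we define $\mathcal N$ by $\mathcal F(\psi,w)=-\cR\cE+\cA(\psi,w)+\mathcal N(\psi,w)$.

Let $Y$ be the space of functions $F:\G_h\to H$, and $X$ the space of pairs consisting of a Lipschitz function $\psi:\R^2\to\R$ and a function $w:\G_h\to H$, for which the norms
\[
\nrm F_Y=\sup_x\,\jb x\nrm{F(x)},\qquad
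\nrm{(\psi,w)}_X=\Big\lVert\frac{\psi}{\log(2+r)}\Big\rVert_\infty+\nrm{\jb x^{1/2}\nabla\psi}_\infty+\sup_x\,\jb x^{1/2}\nrm{w(x)}
\]
are finite. By Lemma \ref{kernel}, $\cR$ is uniformly bounded on $Y$. The group $\Z_q$ acts isometrically on these spaces through $\psi\mapsto\psi(Q\,\cdot)$ and $w\mapsto T_{-2\pi/q}w(Q\,\cdot)$. We write $X_q$ and $Y_q$ for the fixed subspaces. Uniqueness in Proposition \ref{trains} gives $k_{Qx}=Qk_x$ for $x\neq0$. Hence $\Phi$, $W$, $\cE$ and $\cZ$ are fixed, and the operators above are equivariant when $\sigma$ is radial.

The main result of this section is uniform solvability of the linear problem.

\begin{proposition}\label{solve}
There are $\varepsilon_0,C_0>0$ such that the following holds for $h+|\omega-\omega_*|\le\varepsilon_0$. For each $F\in Y_q$ there exist $(\psi,w)\in X_q$ and $\beta\in\R$ with
\[
\cA(\psi,w)-\beta\cR\cZ=F,\qquad \nrm{(\psi,w)}_X+|\beta|\le C_0\nrm F_Y.
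\]
\end{proposition}

\subsection{Strategy}

For large constants $M$ and $R$ we introduce the damping and the damped operator
\begin{equation}\label{damping}
\sigma(x)=M\big(1-\chi(r/R)\big),\qquad \cA^\sigma(\psi,w)=L^\sigma(w+\psi W')-\psi LW'.
\end{equation}
The next result contains all the analysis at spatial infinity. It does not use (HS2), and we prove it in \S\ref{damped}.

\begin{proposition}\label{inverse}
There are $M,R,\varepsilon_1,C>0$ such that for $h+|\omega-\omega_*|\le\varepsilon_1$ there exists a linear map $E:Y_q\to X_q$ with $\cA^\sigma E=I$ and norm at most $C$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{solve}]
For $F\in Y_q$ write $(\psi,w)=EF$ and $v=w+\psi W'$. Then $\cA EF=F-KF$, where $KF=(\cR-\cR^\sigma)Bv$. This function vanishes for $r\ge2R$, and Lemma \ref{kernel}(3) gives
\begin{equation}\label{K}
\nrm{KF(x)}_{H^{s+1}}\le\sum_z\mu(z)\nrm{v(x+z)}_{H^s},\qquad s=0,1.
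\end{equation}
Only finitely many sites have $r<2R$, so $K$ is compact on $Y_q$.

Pick $x_*\in\R^2$ with $\partial_\vp u_*(x_*)\ne0$ and let $x_h\in\G_h$ be a nearest site. The operator
\[
\mathcal T(F,\beta)=\Big(F-KF-\beta\cR\cZ,\ \big(v(x_h),W'(x_h)\big)_{L^2}\Big)
\]
is a compact perturbation of the identity on $Y_q\times\R$. It suffices to show that $\mathcal T$ is bounded below uniformly for $(h,\omega)$ near $(0,\omega_*)$, since it then has a uniformly bounded inverse. If this fails, there are sequences with
\[
(h_n,\omega_n)\to(0,\omega_*),\qquad \nrm{F_n}_Y+|\beta_n|=1,\qquad \beta_n\to\beta,\qquad \mathcal T(F_n,\beta_n)\to0.
\]

\emph{Convergence.} We have $\nrm{v_n(x)}\le C\jb x$. By \eqref{LW} and Proposition \ref{residual}, the term $\psi_nLW'$ tends to zero uniformly. Hence
\begin{equation}\label{vn}
v_n=\tilde v_n+o(1),\qquad \tilde v_n=\cR(Bv_n+\beta_n\cZ),
\end{equation}
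uniformly on $\G_{h_n}$. Now pass to the variable $\tau=\Phi(x)-\vt$. This removes the shifts from $\cR$, which becomes the convolution operator $(J+\omega_n\partial_\tau-D\Delta_{h_n})^{-1}$.

In these variables Lemma \ref{kernel}(4) shows that $\Pi\tilde v_n:\G_{h_n}\to H$ is Lipschitz on bounded sets, uniformly in $n$. By \eqref{block}, the value $(I-\Pi)\tilde v_n(x)$ is determined by $\Pi v_n(x)$ and $\beta_n$, through coefficients that are smooth in $x$. It is therefore Lipschitz up to an error $o(1)$. Since $H$ embeds compactly into $C(S^1)$, the Arzel\`a-Ascoli argument gives a subsequence and a continuous function $v(x,\tau)=O(\jb x)$ such that $v_n-v\to0$ uniformly on bounded subsets of $\G_{h_n}\times S^1$. The limit satisfies $v(Qx,\tau+2\pi/q)=v(x,\tau)$.

Test the equation $(J+\omega_n\partial_\tau-D\Delta_{h_n})\tilde v_n=Bv_n+\beta_n\cZ$ against a smooth compactly supported function $\phi$, and sum by parts. Since $\jb x^4(\Delta_h\phi-\Delta\phi)\to0$ uniformly, the Riemann sums converge. We obtain
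\[
\mathcal Mv=-\beta\cZ,\qquad \mathcal M=-\omega_*\partial_\tau+D\Delta+f_u\big(u_*(r,\vp-\tau)\big),
\]
in the sense of distributions, with $\cZ$ evaluated at $\vt=\Phi_*(x)-\tau$.

\emph{The limit vanishes.} Let $u_1(x,\tau)$ be the $\omega$-derivative of $W(x,\Phi(x)-\tau)$ at $(h,\omega)=(0,\omega_*)$. It is smooth, $O(\jb x)$, and has the same symmetry as $v$. Since $\cE$ vanishes at $(0,\omega_*)$, differentiating the residual gives $\cZ=\mathcal Mu_1+\partial_\vp u_*(r,\vp-\tau)$. Hence
\[
\mathcal M(v+\beta u_1)=-\beta\,\partial_\vp u_*(r,\vp-\tau).
\]
By Lemma \ref{regularity}, the functions
\[
v^{(m)}(r,\vp)=\frac1{2\pi}\int_0^{2\pi}(v+\beta u_1)(r,\vp+\tau,\tau)\,e^{-im\tau}\,d\tau
\]
are tempered. They vanish for $m\notin q\Z$ by symmetry. They satisfy $\cL_*v^{(0)}=-\beta\partial_\vp u_*$, and $\cL_*v^{(m)}=im\omega_*v^{(m)}$ for $m\ne0$. Assumption (HS2) shows that $\beta=0$ and that $v$ is a multiple of $\partial_\vp u_*(r,\vp-\tau)$. This function is the limit of $W'$, so the second component of $\mathcal T$ forces $v=0$.

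Now \eqref{K} with $s=0$ gives $\nrm{KF_n}_Y\to0$, because the part of the sum with $|z|\ge\rho$ is $O(\rho^{-1})$ uniformly in $n$. The first component of $\mathcal T$ then gives $\nrm{F_n}_Y\to0$. Together with $\beta_n\to0$, this contradicts the normalisation.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

\begin{lemma}\label{quadratic}
If $\nrm{(\psi,w)}_X\le\rho\le1$, then $\nrm{\mathcal N(\psi,w)}_Y\le C\rho^2$.
\end{lemma}
\begin{proof}
Put $s=\psi(x+z)-\psi(x)$. Then $-\mathcal N(\psi,w)(x)$ is the sum over $z$ of
\[
G^0(z)T_{\Phi(x+z)-\Phi(x)}\Big[(T_s-I-s\partial_\vt)\tilde f(W)+(T_s-I)Bw+T_s\big(\tilde f(W+w)-\tilde f(W)-Bw\big)\Big],
\]
with $W$, $B$ and $w$ evaluated at $x+z$. Since $\tilde f(W)$ is bounded in $H^3$, this term is bounded by
\[
C\mu(z)\big(s^2+\nrm w^2\big)+C|s|\,\nrm{\partial_\vt G^0(z)}\,\nrm w.
\]
We have $|s|\le\rho|z|\jb z^{1/2}\jb x^{-1/2}$ and $\nrm{w(x+z)}\le\rho\jb z^{1/2}\jb x^{-1/2}$. The result follows from Lemma \ref{kernel}(2).
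\end{proof}

We use the fixed point theorem of Kakutani and Fan \cite{Fan}. Let $\mathcal K$ be a non-empty compact convex subset of a Hausdorff locally convex space, and let $\mathcal S$ assign a non-empty convex subset of $\mathcal K$ to each point of $\mathcal K$. If $\mathcal S$ has closed graph, then $p\in\mathcal S(p)$ for some $p\in\mathcal K$.

\begin{proof}[Proof of Theorem \ref{thm}]
Fix a small $h$, put $\rho=C_1h^2$ and define
\[
\mathcal K=\big\{(\omega,\psi,w)\in\R\times X_q:\ |\omega-\omega_*|+\nrm{(\psi,w)}_X\le\rho\big\}.
\]
We use locally uniform convergence for $\psi$, and convergence in $C(S^1)$ at each site for $w$. The set $\mathcal K$ is then convex, metrizable and compact. Let $\mathcal S(\omega,\psi,w)$ consist of all $(\tilde\omega,\tilde\psi,\tilde w)\in\mathcal K$ with
\begin{equation}\label{fixed}
\cA(\tilde\psi,\tilde w)-(\tilde\omega-\omega_*)\cR\cZ=\cR\big(\cE-(\omega-\omega_*)\cZ\big)-\mathcal N(\psi,w),
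\end{equation}
where $\cA$, $\cR$, $\cE$ and $\mathcal N$ are all formed with the frequency $\omega$. This set is convex. By Proposition \ref{residual} and Lemma \ref{quadratic}, the right-hand side of \eqref{fixed} lies in $Y_q$ and has norm at most $C(h^2+\rho^2)$. Choose $C_1=2C_0C$. For small $h$, Proposition \ref{solve} then shows that $\mathcal S(\omega,\psi,w)$ is non-empty.

At a fixed site, both sides of \eqref{fixed} are series over $z\in\Gamma$. Each term is continuous from $\mathcal K\times\mathcal K$ into $L^2(S^1)$, and the terms are dominated by a majorant. Hence $\mathcal S$ has closed graph and there is a fixed point $(\omega_h,\psi_h,w_h)$. It satisfies $\mathcal F(\psi_h,w_h)=0$, so \eqref{solution} solves \eqref{lde}.

Item (1) follows from the definition of $\mathcal K$. Item (3) follows from \eqref{ansatz} and $\widetilde W=O(\jb x^{-1})$. Finally, $k_x$ and $V_x$ are even in $h$, so they differ from their values at $(0,\omega_*)$ by $O(h^2)$. This gives item (2) with $\Theta_h=\Phi-\Phi_*+\psi_h$.
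\end{proof}

\begin{proof}[Proof of Corollary \ref{shape}]
Write $a_4(k)=\frac1{24}\sum\alpha_y(y\cdot k)^4$. On smooth functions we have
\[
-a_h(-ik\partial_\vt)=|k|^2\partial_\vt^2+h^2a_4(k)\partial_\vt^4+O(h^4).
\]
Pairing the terms of order $h^2$ in \eqref{wt} with $U_{\rm ad}$ gives $\Omega_h(k_*e_r)=\omega_*-h^2\gamma a_4(k_*e_r)+O(h^4)$. Since $k_h-k_*e_r=O(h^2)$, we also have $\omega_h=\Omega_h(k_*e_r)+c_g(k_h\cdot e_r-k_*)+O(h^4)$. The two identities give the result.
\end{proof}

\section{The damped problem}\label{damped}

In this section we prove Proposition \ref{inverse}. We fix $F\in Y$ with $\nrm F_Y\le1$ and construct an approximate solution of $\cA^\sigma(\psi,w)=F$ that depends linearly on $F$. It has three parts, which account for the core, the non-critical modes of the far field, and the phase. Note that $\cA^\sigma(0,w)=L^\sigma w$.

The constants are chosen in the following order: first $M$, then a small $\delta\in(0,\frac18)$, then a large $R\ge\delta^{-2}$, and finally a small $\varepsilon_1\le\delta$. Once $M$ is fixed, $C$ and $\mu$ may depend on it, but not on $\delta$ or $R$. Quantities $C_\delta$ and $\mu_\delta$ may also depend on $\delta$. We take $R$ so large that $C_\delta/R\le\delta$ for the finitely many constants $C_\delta$ below.

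\subsection{The core}

\begin{lemma}\label{core}
There is $M\ge1$ such that for all large $R$ the function $w_0=F\mathbf 1_{|x|\le R/2}$ satisfies $\nrm{L^\sigma w_0-w_0}_Y\le\frac14$.
\end{lemma}
\begin{proof}
We have $\jb x\nrm{[\cR^\sigma Bw_0](x)}\le C\sum_z\jb z\nrm{G^{\sigma(x)}(z)}$, where the sum runs over $|x+z|\le R/2$ and $C$ does not depend on $M$. If $|x|\le R$, then $\sigma(x)=M$ and Lemma \ref{kernel}(1) gives the bound $C/M$. If $|x|>R$, then $|z|\ge R/2$ and we obtain $C/R$.
\end{proof}

We fix this value of $M$.

\subsection{The non-critical modes}

For a point $y$ with polar angle $\vp$, consider the objects of Lemma \ref{correctors} at $k=k_y$, translated by $T_\vp$ so that they belong to the wave train $V_y$. We denote them by $\hat L_y^\sigma$, $L_y^\#$, $\ell_y$, $\zeta_y$, $P_y$ and $\mathfrak d_y$. With $B_y=\tilde f_u(V_y)$, the true kernel of $\cR^\sigma B$ and its version frozen at $y$ are
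\[
S(x,z)=G^{\sigma(x)}(z)T_{\Phi(x+z)-\Phi(x)}B(x+z),\qquad S_y(z)=G^{\sigma(y)}(z)T_{k_y\cdot z}B_y.
\]
The operator $[L_yw](x)=w(x)-\sum_zS_y(z)w(x+z)$ is translation invariant and has symbol $\hat L_y:=\hat L_y^{\sigma(y)}$.

\begin{lemma}\label{freeze}
For all $x,y\in\G_h$ we have $\nrm{S(x,z)-S_y(z)}\le\mu(z)\jb{x-y}^2/\jb y$.
\end{lemma}
\begin{proof}
We replace the three factors one at a time. Since $|\nabla\sigma(x)|\le C/\jb x$, we have $|\sigma(x)-\sigma(y)|\le C\jb{x-y}^2/\jb y$, and Lemma \ref{kernel}(3) handles the first factor. For the second we use $\nrm{G^\sigma(z)(T_s-T_{\tilde s})}\le|s-\tilde s|\nrm{\partial_\vt G^\sigma(z)}$, the first bound in \eqref{slow} and Lemma \ref{kernel}(2). The third is covered by the second bound in \eqref{slow}.
\end{proof}

The symbol $\hat L_y(\eta)$ degenerates where $\eta$ and $\sigma(y)$ both vanish. Pick a smooth radial function $\kappa$ with $\kappa=1$ for $|\eta|\le1$ and $\kappa=0$ for $|\eta|\ge2$. Write
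\[
\mathcal O=\{y\in\G_h:\sigma(y)\le\delta\}\subset\{|y|>R\},\qquad \kappa_y(\eta)=\mathbf 1_{\mathcal O}(y)\,\kappa(\eta/\delta),
\]
where $\kappa_y$ is extended periodically from $\mathbb B$. We introduce the symbol
\[
\hat m_y(\eta)=\big(1-\kappa_y(\eta)\big)\hat L_y(\eta)^{-1}+\kappa_y(\eta)L_y^\#.
\]

\begin{lemma}\label{multiplier}
If $\varepsilon_1$ is small enough, then $\hat m_y$ is well defined and its kernel satisfies $\nrm{m_y(z)}\le\mu_\delta(z)$, with a majorant that is independent of $y$ and $R$.
\end{lemma}
\begin{proof}
For $\eta\in\mathbb B$ we have $\mathrm{dist}(\eta+nk_y,h^{-1}\Lambda^*)\ge|\eta|-C|n|$. Hence \eqref{symbol} gives $\jb\eta\le C(\jb n+a_h(\eta+nk_y))$. It follows from \eqref{symbol} and \eqref{Rhat} that
\[
\nrm{\nabla_\eta^j\hat R^\sigma(\eta)}\le C_j,\qquad \nrm{\nabla_\eta^j\Pi\hat R^\sigma(\eta)}\le C_j\jb\eta^{-1},\qquad j\ge0.
\]
Write $\hat S=I-\hat L_y$. By \eqref{block} we have $B_y=\Pi B_y+(I-\Pi)B_y\Pi$, so $\hat S^2$ and all its derivatives are $O(\jb\eta^{-1})$ on $\mathbb B$. In particular, $\hat L_y^{-1}=(I+\hat S)(I-\hat S^2)^{-1}$ is uniformly bounded for $|\eta|\ge\eta_0$, with $\eta_0$ independent of $h$.

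The other values that we need lie in the compact set where $|\eta|\le\eta_0$, $0\le\sigma\le M$ and $\sigma+|\eta|\ge\delta$. For $h=0$ and $|k|=|k_*|$, the operator $\hat L^\sigma(\eta)$ is invertible on this set by \eqref{factor}, (HW) and the Fredholm alternative. By norm continuity its inverse stays bounded for nearby $(h,k)$. Conjugation with $T_\vp$ does not change norms.

Finally, write $\hat L_y^{-1}=\sum_{j=0}^5\hat S^j+\hat S^6\hat L_y^{-1}$. The kernels of $\hat S$ and $\kappa_y$ have majorants independent of $y$, so the same is true for their products. The symbol $(1-\kappa_y)\hat S^6\hat L_y^{-1}$ and all its derivatives are $O(\jb\eta^{-3})$. Its kernel is therefore $O(h^2\jb z^{-n})$ for every $n$, with constants that depend on $\delta$.
\end{proof}

\begin{lemma}\label{noncritical}
The function $w_1(x)=\sum_{|y|>R/2}m_y(x-y)F(y)$ satisfies $\nrm{w_1}_Y\le C_\delta$ and
\[
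\nrm{L^\sigma w_1-F\mathbf 1_{|x|>R/2}+g\,\zeta_x}_Y\le C\delta.
\]
Here $g\in C^\infty(\R^2)$ is a scalar function that depends linearly on $F$ and obeys
\begin{equation}\label{g}
g=0\ \text{ where }\sigma\ge4\delta,\qquad |\nabla^jg(x)|\le C\delta^j\jb x^{-1}\quad(0\le j\le6).
\end{equation}
\end{lemma}
\begin{proof}
The first bound follows from Lemma \ref{multiplier}. In the term of $L^\sigma w_1$ with index $y$, we replace $L^\sigma$ by $L_y$. By Lemma \ref{freeze}, the total error at $x$ is at most
\[
\sum_{|y|>R/2}\sum_z\mu(z)\,\frac{\jb{x-y}^2}{\jb y^2}\,\mu_\delta(x+z-y)\le\frac{C_\delta}{R\jb x}.
\]
Lemma \ref{correctors}(1) gives
\[
\hat L_y\hat m_y=I-\kappa_y\,\zeta_y\ell_y+\kappa_y\big(\hat L_y(\eta)-\hat L_y^0(0)\big)L_y^\#.
\]
The identity contributes $F\mathbf 1_{|x|>R/2}$. The last symbol vanishes unless $y\in\mathcal O$ and $|\eta|\le2\delta$, and its derivatives of order $j\ge0$ are $O(\delta^{1-j})$. Its kernel is thus bounded by $Ch^2\delta^3\jb{\delta z}^{-4}$. For $y\in\mathcal O$ we have $\jb y\ge\delta^{-1}$, so that
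\begin{equation}\label{weight}
\jb x\le\jb{\delta(x-y)}\jb y.
\end{equation}
Hence the last symbol contributes $O(\delta/\jb x)$.

Let $\check\kappa$ be the inverse Fourier transform of $\kappa$ on $\R^2$. In the middle term we replace $\zeta_y$ by $\zeta_x$. Since $\nrm{\zeta_x-\zeta_y}\le C\jb{x-y}/\jb y$, this costs at most $C_\delta/(R\jb x)$. What remains is $-g_0(x)\zeta_x$, where
\[
g_0(x)=|\Gamma|\delta^2\sum_{y\in\mathcal O}\check\kappa\big(\delta(x-y)\big)\,\ell_y\big(F(y)\big),\qquad x\in\R^2.
\]
By \eqref{weight}, this function satisfies the derivative bounds in \eqref{g}. Put $g=\big(1-\chi(\sigma/2\delta)\big)g_0$. The derivatives of order $1\le j\le6$ of this cutoff are bounded by $(C_\delta/R)^j$, so \eqref{g} holds. Finally, $g\ne g_0$ only where $\sigma\ge2\delta$. Such points have distance at least $\delta R/C$ from $\mathcal O$, which gives $|g-g_0|\le C_\delta/(R\jb x)$.
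\end{proof}

\subsection{The phase equation}

It remains to produce the term $g\zeta_x$. Write
\[
\nabla\Omega_h(k_x)=c(\vp)e_r,\qquad d(\vp)=e_\vp^T\mathfrak d_xe_\vp.
\]
By Lemma \ref{correctors}, these functions have uniformly bounded derivatives and differ from $c_g>0$ and $d_\perp>0$ by $O(\varepsilon_1)$. A colon denotes the contraction of two matrices.

\begin{lemma}\label{phase}
Let $g$ satisfy \eqref{g}. There is a smooth function $\psi$, linear in $g$ and vanishing where $\sigma\ge4\delta$, such that
\begin{gather}
|\psi|\le C\log(2+r),\qquad |\nabla\psi|+|\nabla^2\psi|\le Cr^{-1/2},\qquad \sigma|\psi|\le C/r,\label{psi1}\\
\sigma|\nabla\psi|+\sigma|\nabla^2\psi|+|\nabla^3\psi|+\big|\sigma\psi+c\,\partial_r\psi-\mathfrak d_x:\nabla^2\psi-g\big|\le C\delta/r.\label{psi2}
\end{gather}
\end{lemma}
\begin{proof}
Reparametrise the circle by $s$, where $ds=(c/d)^{1/2}d\vp$. Write $\partial_\perp=r^{-1}\partial_s$, $\tilde g=g/c$ and $\tilde\sigma=\sigma/c_g$. We solve
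\begin{equation}\label{heat}
\partial_r\psi+\tilde\sigma\psi-\partial_\perp^2\psi=\tilde g
\end{equation}
outwards, by setting $\psi=0$ for $r\le R$ and
\[
\psi(r,\cdot)=\int_R^r\exp\Big(-\int_\rho^r\tilde\sigma\Big)\exp\Big(\big(\tfrac1\rho-\tfrac1r\big)\partial_s^2\Big)\tilde g(\rho,\cdot)\,d\rho
\]
for $r>R$. Since $\sigma$ is non-increasing in $r$, this function vanishes where $\sigma\ge4\delta$. We may therefore assume below that $\sigma\le4\delta$ and $r\ge R\ge\delta^{-2}$. Note that $|\partial_r^i\partial_\perp^j\tilde g|\le C\delta^{i+j}/r$ for $i+j\le6$.

Put $\psi_{ij}=\partial_r^i\partial_\perp^j\psi$. We claim that for $2i+j\le6$
\begin{equation}\label{claim}
\begin{aligned}
&|\psi_{ij}|\le Cr^{-1/2}\ \text{ and }\ \sigma|\psi_{ij}|\le C\delta/r&&\text{if }(i,j)\neq(0,0),\\
&|\psi_{ij}|\le C\delta/r&&\text{if }2i+j\ge3.
\end{aligned}
\end{equation}

\emph{The case $i=0$.} On $L^\infty$ the operator $\partial_s^je^{t\partial_s^2}$ has norm at most $Ct^{-j/2}$. Placing the derivatives either on the heat kernel or on $\tilde g$, we find
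\[
|\psi_{0j}|\le C\int_R^re^{-\tilde\sigma(r)(r-\rho)}\Big(\frac\rho r\Big)^{j/2}\min\big\{(r-\rho)^{-1/2},\delta\big\}^j\,\frac{d\rho}\rho.
\]
For $j=0$ this gives $|\psi|\le C\log(r/R)$. For $j\ge1$ the integrand is at most $(r\rho(r-\rho))^{-1/2}$, whose integral is at most $\pi r^{-1/2}$. For $j\ge3$ it is at most $r^{-1}\min\{(r-\rho)^{-1/2},\delta\}^j$, whose integral is at most $C\delta^{j-2}/r$. Using the exponential factor, and $r\le2R$ on the support of $\sigma$, we also get $\sigma|\psi_{0j}|\le C\delta^j/r$ for $j\ge0$. This proves \eqref{claim} for $i=0$, as well as the bounds on $|\psi|$ and $\sigma|\psi|$.

\emph{Induction on $i$.} Differentiating \eqref{heat} gives
\[
\psi_{i+1,j}=\partial_r^i\partial_\perp^j\tilde g-\tilde\sigma\psi_{ij}+\psi_{i,j+2}-\partial_r^i\Big(\frac jr\psi_{0j}\Big)-\sum_{n=1}^i\binom in(\partial_r^n\tilde\sigma)\,\psi_{i-n,j}.
\]
The last two terms are $O(r^{-3/2})$, and hence $O(\delta/r)$. With one exception, this follows from the induction hypothesis, the bound $|\partial_r^n\sigma|\le Cr^{-n}$ and the bound $|\psi|\le C$ on the support of $\sigma$. The exception is $(\partial_r\tilde\sigma)\psi$. Here we use that $\sigma\ge0$ implies $|\partial_r\sigma|^2\le2\sigma\nrm{\partial_r^2\sigma}_\infty$, so that
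\[
|(\partial_r\sigma)\psi|^2\le CR^{-2}\sigma|\psi|^2\le CR^{-3}.
\]
The first three terms are $O(r^{-1/2})$. They are $O(\delta/r)$ if $(i,j)\ne(0,0)$, which is the case $2(i+1)+j\ge3$. After multiplication by $\sigma\le4\delta$ they are always $O(\delta/r)$. This proves \eqref{claim}.

\emph{Cartesian derivatives.} We have $\nabla=e_r\partial_r+(c/d)^{1/2}e_\vp\partial_\perp$. Differentiating a coefficient or commuting $\partial_r$ with $\partial_\perp$ gains a factor $r^{-1}$. Hence \eqref{claim} gives the stated bounds on $\nabla\psi$, $\nabla^2\psi$ and $\nabla^3\psi$. It also gives $\mathfrak d_x:\nabla^2\psi=c\,\psi_{02}+O(\delta/r)$. By \eqref{heat} we conclude that
\[
\sigma\psi+c\,\partial_r\psi-\mathfrak d_x:\nabla^2\psi-g=(1-c/c_g)\,\sigma\psi+O(\delta/r)=O(\delta/r).\qedhere
\]
\end{proof}

We complete the phase with two correction terms. Put $P_x^1=-i\nabla_\eta P_x(0)$ and $P_x^2=-\frac12\nabla_\eta^2P_x(0)$, and define
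\[
w_2(x)=P_x^1\cdot\nabla\psi(x)+P_x^2:\nabla^2\psi(x).
\]

\begin{lemma}\label{critical}
We have $\nrm{(\psi,w_2)}_X\le C$ and $\nrm{\cA^\sigma(\psi,w_2)-g\,\zeta_x}_Y\le C\delta$.
\end{lemma}
\begin{proof}
The first bound follows from \eqref{psi1}. Fix $x\in\G_h$. By \eqref{damping} we have
\begin{equation}\label{split}
\cA^\sigma(\psi,w_2)(x)=L^\sigma\big[w_2+(\psi-\psi(x))W'\big](x)+\psi(x)\big[(\cR-\cR^\sigma)BW'\big](x).
\end{equation}

\emph{The first term.} Let $p$ be the quadratic Taylor polynomial of $\psi-\psi(x)$ at $x$ and put
\[
v=p\,V_x'+P_x^1\cdot\nabla p+P_x^2:\nabla^2p.
\]
Write $\epsilon=|\nabla\psi(x)|+|\nabla^2\psi(x)|$, so that $\nrm{v(x+z)}\le C\epsilon\jb z^2$. Since $\psi$ vanishes for $r\le R$, Lemma \ref{phase} gives $\epsilon\le C\delta$ and $\sigma(x)\epsilon\le C\delta/\jb x$. The values of $W'$, $P^1$ and $P^2$ at $x+z$ differ from $V_x'$, $P_x^1$ and $P_x^2$ by at most $C\jb z/\jb x$. Together with the bound on $\nabla^3\psi$, this yields
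\[
\big\lVert\big[w_2+(\psi-\psi(x))W'-v\big](x+z)\big\rVert\le C\delta\jb z^4/\jb x.
\]
We may thus replace the first term of \eqref{split} by $[L^\sigma v](x)$. We then replace $L^\sigma$ by $L_x$ using Lemma \ref{freeze}, and $\sigma(x)$ by zero using Lemma \ref{kernel}(3). Each of these three steps costs $O(\delta/\jb x)$.

We are left with $[L_x^0v](x)$, where $L_x^0$ is the translation invariant operator with symbol $\hat L_x^0$. Lemma \ref{correctors}(2) gives
\[
L_x^0\big[e^{i\eta\cdot(\,\cdot\,)}P_x(\eta)\big](x)=e^{i\eta\cdot x}\nu(\eta)\zeta_x.
\]
Applying $p(-i\nabla_\eta)$ at $\eta=0$, we obtain the exact identity
\[
[L_x^0v](x)=\big(c\,\partial_r\psi-\mathfrak d_x:\nabla^2\psi\big)(x)\,\zeta_x.
\]

\emph{The second term.} Write $\sigma=\sigma(x)$. By \eqref{slow} and Lemma \ref{kernel}(3),
\[
\big[(\cR-\cR^\sigma)BW'\big](x)=\big(\hat R^0(0)-\hat R^\sigma(0)\big)B_xV_x'+O(\sigma/\jb x),
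\]
where the multipliers are taken at $k=k_x$. The resolvent identity and $\hat R^0(0)B_xV_x'=V_x'$ show that the main term equals $\sigma\hat R^\sigma(0)V_x'=\sigma\zeta_x+O(\sigma^2)$. Wherever $\psi\neq0$ we have $\sigma+\jb x^{-1}\le5\delta$. By \eqref{psi1}, the second term of \eqref{split} is therefore $\sigma\psi(x)\zeta_x+O(\delta/\jb x)$.

Adding the two terms and using \eqref{psi2} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
Define $E_0F=(\psi,w_0+w_1+w_2)$, taking real parts if necessary. This is a linear map from $Y$ to $X$ with norm at most $C_\delta$. Lemmas \ref{core}, \ref{noncritical} and \ref{critical} give
\[
\nrm{\cA^\sigma E_0F-F}_Y\le\big(\tfrac14+C\delta\big)\nrm F_Y.
\]
Fix $\delta$ with $C\delta\le\frac14$, and then $R$ and $\varepsilon_1$ as described above. The operator $\cA^\sigma E_0$ is invertible on $Y$ by a Neumann series. Hence $E_0(\cA^\sigma E_0)^{-1}$ is a right inverse of $\cA^\sigma$ with norm at most $2C_\delta$. Since $\cA^\sigma$ is equivariant, averaging over $\Z_q$ gives a right inverse $E:Y_q\to X_q$ with the same bound.
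\end{proof}

\end{document}
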